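# The Capacity Region of the K-User Fading Broadcast Channel to Within (1+o(1)) log K Bits in Total

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter sends private messages to $K$ users over a Gaussian broadcast channel with arbitrary ergodic fading. Each receiver knows its own channel state, while the transmitter knows only the fading statistics. Existing approximations of the capacity region lose a constant number of bits per user, and hence a total that is linear in $K$. It is shown that, for all fading distributions, the total loss with respect to the Tse–Yates outer bound is at most $\log K+O(\log\log K)$. The scheme uses layers with smoothly tapered guard bands, together with low-rate common messages that recover the rate spent on the guard bands. It is also shown that the outer bound can exceed the sum capacity by an amount arbitrarily close to $\log K$. The worst-case gap is thus determined, including its leading constant. A simpler scheme has a total gap below $2\log_2K+5.6$ bits for every $K$.

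## I. Introduction

In a cellular downlink with fast fading, the receivers can track their channels, but feedback may be too slow to inform the transmitter. The resulting broadcast channel is generally not degraded, and no explicit expression for its capacity region is known. Bounds, and capacity results under conditions on the fading distributions, appear in [1]–[3]. Gaussian superposition coding can be suboptimal even when the channel is degraded [4].

An approximation that holds for all fading distributions was found by Tse and Yates [5]. They derived an outer bound by channel enhancement, and showed for two users that binary expansion signaling comes within about six bits per user of it. The approach was extended to $K$ users in [6], and the two-user constant was reduced in [7]. To the best of our knowledge, a constant gap per user is the strongest guarantee available for arbitrary fading. Such a guarantee weakens quickly with $K$: the users share one degree of freedom, yet the permitted loss in sum-rate grows linearly.

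In this paper, we determine how far the capacity region can actually be from this outer bound. The worst-case total gap $\Gamma_K$, defined in Section II, satisfies
$$
\ln K\le \Gamma_K\le \ln K+O(\ln\ln K)\qquad\text{nats}. \tag{1}
$$
In particular, the average gap per user vanishes as $K$ grows, uniformly over the fading distributions. Logarithmic gaps have been obtained for relay networks by matching the quantization level to the network size [8], [9]. Our first step is similar in spirit, in that the scheme of [5] is operated with a margin that depends on $K$. This gives $2\ln K+O(1)$. The leading constant in (1) is then reached by a new layered scheme.

Section II presents the model and the outer bound. Section III describes the two schemes, and Section IV proves the lower bound in (1). Numerical values are given in Section V and concluding remarks in Section VI. The remaining proofs are in the appendices.

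*Notation:* Rates are in nats unless stated otherwise. We write $x^+=\max(x,0)$, and $[x]\in[0,1)$ for $x$ modulo one. Differential entropy, on the line or on the circle $\mathbb R/\mathbb Z$, is denoted by $h(\cdot)$. The variable $N\sim\mathcal N(0,1)$ is independent of all inputs.

## II. System Model and Preliminaries

There are $K\ge2$ users. User $k$ receives
$$
Y_k=H_kX+Z_k,\qquad Z_k\sim\mathcal{CN}(0,1), \tag{2}
$$
and the average input power is at most one. The fading is i.i.d. over time and independent of the messages and the noise. Only receiver $k$ observes $H_k$, which we treat as part of its output. The signal-to-noise ratio (SNR) $S_k=|H_k|^2$ has an arbitrary distribution with $\mathbb E\ln(1+S_k)<\infty$. Let $\bar F_k(s)=\Pr\{S_k>s\}$.

Let $\mathcal C$ be the capacity region for independent messages $M_1,\dots,M_K$. For weights $\mathbf w\in[0,1]^K$, define
$$
C(\mathbf w)=\max_{\mathbf R\in\mathcal C}\sum_kw_kR_k,\qquad
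G(s)=\max_kw_k\bar F_k(s),\qquad
\bar C(\mathbf w)=\int_0^\infty\frac{G(s)}{1+s}\,ds. \tag{3}
$$
The function $G$ is nonincreasing and takes values in $[0,1]$.

**Proposition 1 (Outer bound [5], [6]).** *For all $\mathbf w$, we have $C(\mathbf w)\le\bar C(\mathbf w)$.*

A proof is included in Appendix A for completeness. The quantity of interest is
$$
\Gamma_K=\sup\big\{\bar C(\mathbf w)-C(\mathbf w)\big\}, \tag{4}
$$
where the supremum is over all $\mathbf w\in[0,1]^K$ and all fading distributions.

This gap bounds the loss summed over all users. Indeed, let $\mathbf R$ belong to the outer region, so that $\mathbf w\cdot\mathbf R\le\bar C(\mathbf w)$ for all $\mathbf w$. Since $\mathcal C$ is compact and convex, the minimax theorem gives
$$
\min_{\mathbf R'\in\mathcal C}\sum_k(R_k-R_k')^+
=\max_{\mathbf w\in[0,1]^K}\big(\mathbf w\cdot\mathbf R-C(\mathbf w)\big)\le\Gamma_K. \tag{5}
$$

For achievability, each receiver removes the phase of $H_k$, and the two real dimensions are used separately. In each dimension, after normalizing the input and noise powers to one, we send $\sqrt{12}\,(V-1/2)$ with $V$ uniform on $[0,1)$. A receiver with SNR $s>0$ then observes
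$$
V+\sigma N,\qquad \sigma=(12s)^{-1/2}. \tag{6}
$$
Rates for (2) are twice those obtained for (6).

## III. Achievable Rates

### A. Binary Layers

As in [5], let each binary digit of $V$ carry an independent codeword. Digit $\ell$ is assigned to a user that maximizes $w_k\bar F_k(\gamma4^\ell)$, where $\gamma>0$ is a margin.

**Proposition 2 (Binary layers).** *For every $\gamma>0$,*
$$
\bar C(\mathbf w)-C(\mathbf w)\le\big(\max_kw_k\big)\ln(1+4\gamma)+\frac{4}{\sqrt{3\gamma}}\sum_kw_k. \tag{7}
$$
*In particular, the choice $\gamma=4K^2/3$ gives*
$$
\Gamma_K\le\ln\!\big(1+16K^2/3\big)+2. \tag{8}
$$

Proposition 2 is proved in Appendix C. The first term in (7) is the cost of the margin, which is paid once for the whole system. The second term is paid by each user, and arises when noise moves the signal across the boundary of a binary cell. Because the signal density is flat up to the boundary, this term decays only as $\gamma^{-1/2}$. This is why (8) grows as $2\ln K$.

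### B. Tapered Layers with Common Flags

If the density within a cell vanishes smoothly at the boundary, the loss due to noise decays as $\gamma^{-1}$. Tapering alone, however, wastes a fixed rate in every layer, and the number of layers is unbounded. The following construction recovers that rate.

Fix an integer base $b\ge4$. Let $\varphi$ vanish outside $[0,1]$, be symmetric about $1/2$, and satisfy
$$
\varphi(x)=\begin{cases}\sin^2(\pi bx/2),&0\le x\le1/b,\\ 1,&1/b\le x\le1/2.\end{cases} \tag{9}
$$
Put $\varphi_1=1$ on $[0,1]$ and $\varphi_j=\varphi$ for $j\ge2$. Define $\rho_j$ on $[0,1]$ by
$$
\varphi_j(x)=\sum_{n=1}^{b-2}\varphi(bx-n)+\rho_j(x). \tag{10}
$$
We have $\rho_j\ge0$, since the terms of the sum occupy disjoint cells on which $\varphi_j=1$.

Equation (10) describes one layer as a mixture. A symbol either enters one of $b-2$ tapered subcells, or is *flagged* and drawn from the remainder $\rho_j$, which fills the guard bands. The subcell indices carry a private message. The positions of the flags carry another message, which is also decoded by the users of the finer layers.

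Layers are grouped into frames. A flagged symbol skips the remaining layers of its frame. At the end of the frame, one user receives all digits that are still undetermined. The flags are then reset, so that different frames are decoded separately.

**Proposition 3 (Tapered layers).** *For every $K\ge2$,*
$$
\Gamma_K\le\ln K+96\ln(2+\ln K)+123. \tag{11}
$$

Proposition 3 is proved in Appendix D. Since (10) is an identity, no rate is lost in the absence of noise. Moreover, each flag message is awarded to the user that can decode it at the lowest rate among those that need it. The flags therefore only move a small amount of rate between users, and the cost of doing so telescopes because $G$ is monotone. The constants in (11) have not been optimized.

## IV. Lower Bound on the Gap

We now show that no coding scheme can improve the leading term in (11), even for the sum-rate. Let $A>1$, and consider the intermittent channels
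$$
S_k=\begin{cases}A^k,&\text{with probability }p_k=(K+1-k)/K,\\0,&\text{otherwise.}\end{cases} \tag{12}
$$

**Proposition 4 (Sum-capacity gap).** *For the channel (12) and $\mathbf 1=(1,\dots,1)$,*
$$
\bar C(\mathbf 1)-C(\mathbf 1)\ge\ln K-\ln\frac{A+1}{A-1}. \tag{13}
$$
*Consequently, $\Gamma_K\ge\ln K$.*

*Proof:* Here $G(s)=K^{-1}\sum_k\mathbb 1\{s<A^k\}$, so
$$
\bar C(\mathbf 1)=\frac1K\sum_{k=1}^K\ln(1+A^k)\ge\frac{K+1}2\ln A. \tag{14}
$$

Write $M^k=(M_1,\dots,M_k)$. For a reliable code of length $n$, Fano's inequality gives
$$
nR_k\le I(X^n;Y_k^n|M^{k-1})-I(X^n;Y_k^n|M^k)+o(n).
$$
Summing over $k$, we obtain
$$
n\sum_kR_k\le n\ln(1+A)+\sum_{k=1}^{K-1}\Big(I(X^n;Y_{k+1}^n|M^k)-I(X^n;Y_k^n|M^k)\Big)+o(n). \tag{15}
$$
Replace the outputs of user $k$ by those of user $k+1$ one symbol at a time, as in the usual proof of the Csiszár sum identity [10]. The $k$th difference becomes
$$
\sum_{i=1}^n\big(I(X_i;Y_{k+1,i}|Q_i)-I(X_i;Y_{k,i}|Q_i)\big),\qquad Q_i=(M^k,Y_{k+1}^{i-1},Y_{k,i+1}^n).
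$$

For any input distribution with finite power, let $I(s)=I(X;\sqrt sX+Z)$ with $Z\sim\mathcal{CN}(0,1)$. Define $x\ge0$ by $I(A^{k+1})=\ln(1+Ax)$. The entropy power inequality gives $I(A^k)\ge\ln(1+x)$. Put $j=K-k$, $\theta=1-1/A$ and $y=x+1/A$. Then
$$
\begin{aligned}
K\big(p_{k+1}I(A^{k+1})-p_kI(A^k)\big)&\le j\ln A+j\ln y-(j+1)\ln(y+\theta)\\
&\le j\ln A+j\ln j-(j+1)\ln(j+1)-\ln\theta,
\end{aligned}
$$
since the maximum over $y>0$ is at $y=j\theta$.

Apply this bound for each value of $Q_i$ and sum over $j=1,\dots,K-1$. The middle terms telescope to $-K\ln K$, and (15) yields
$$
C(\mathbf 1)\le\ln(1+A)+\frac{K-1}2\ln A-\ln K-\ln\theta.
$$
Subtracting from (14) proves (13). Finally, let $A\to\infty$. ∎

Propositions 3 and 4 together prove (1).

## V. Numerical Results

Table I evaluates the bounds in bits per complex channel use. Proposition 3 settles the asymptotic behavior, but (8) is the smaller upper bound for any practical number of users. For one thousand users, every point of the outer region is achievable after reducing the rates by at most $25.3$ bits in total.

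**Table I. Bounds on the worst-case total gap, in bits**

| $K$ | Lower bound $\log_2K$ | Upper bound (8) | Upper bound divided by $K$ |
|---|---|---|---|
| 10 | 3.3 | 12.0 | 1.2 |
| 100 | 6.6 | 18.6 | 0.19 |
| 1000 | 9.9 | 25.3 | 0.026 |

## VI. Concluding Remarks

For arbitrary fading known only at the receivers, the worst-case distance between the capacity region and the Tse–Yates outer bound is $(1+o(1))\log K$, summed over all users. The same holds for receivers with several antennas, since maximal-ratio combining reduces them to (2).

These results do not give the exact capacity region. They also leave open whether the $\ln\ln K$ term in (1) is necessary. By Proposition 4, an approximation with a total gap independent of $K$ would require a different outer bound.

## Appendix A: Proof of Proposition 1

The argument is the channel enhancement of [5]. Discard users with zero weight, and order the others so that $w_1\ge w_2\ge\cdots$. Replace $\bar F_k$ by
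$$
\tilde F_k(s)=\min\Big\{1,\ \max_{j\le k}w_j\bar F_j(s)/w_k\Big\}.
$$
Then $\tilde F_k\ge\bar F_k$, $\tilde F_{k+1}\ge\tilde F_k$ and $w_k\tilde F_k\le G$. Hence the new channel is stochastically degraded, and its capacity region contains $\mathcal C$.

The converse for degraded broadcast channels [10, Ch. 5] gives $R_k\le I(U_k;\tilde Y_k|U_{k-1})$ for some Markov chain $U_1\to\cdots\to U_K=X$, with $U_0$ constant and $\mathbb E|X|^2\le1$. Let $m_k(s)$ be the minimum mean-square error in estimating $X$ from $(\sqrt sX+Z,U_k)$. Then
$$
\frac1{1+s}\ge m_0(s)\ge\cdots\ge m_K(s)=0.
$$
The I-MMSE identity [11] states that $I(X;\sqrt sX+Z|U_k)=\int_0^sm_k(t)\,dt$. Therefore
$$
\sum_kw_kR_k\le\int_0^\infty\sum_kw_k\tilde F_k\,(m_{k-1}-m_k)\,ds\le\int_0^\infty Gm_0\,ds\le\bar C(\mathbf w).\qquad∎
$$

## Appendix B: Two Entropy Estimates

Both estimates bound an entropy by a cross-entropy. The first uses a flat test density with decaying tails, as in McKellips' bound [12]. The second uses a coupling argument of the type in [13].

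**Lemma 1.** *Let $U$ be uniform on $[0,1)$ and independent of $B$. For $\delta,\varepsilon>0$,*
$$
h([B+\delta U+\varepsilon N])-h([B+\delta U])\le2\varepsilon/\delta.
$$

*Proof:* The left side equals $I(N;[B+\delta U+\varepsilon N])$. By data processing it is at most $I(N;U+tN)=h(U+tN)$, where $t=\varepsilon/\delta$.

Let $d(x)$ be the distance from $x$ to $[0,1]$. Since $\mathbb E\,d(U+z)\le z^2/2$ for every $z$, the test density $e^{-2d(x)/t}/(1+t)$ gives $h(U+tN)\le\ln(1+t)+t\le2t$. ∎

For a nonnegative function $f$ on the circle whose square root is Lipschitz, let $\Phi(f)=4\int((\sqrt f)')^2$. This functional is homogeneous of degree one. For a probability density it is the Fisher information.

**Lemma 2.** *Let $R\in[0,1)$ have such a density $f$, and let $1/\delta$ be a positive integer. Put $\bar R=\delta(\lfloor R/\delta\rfloor+U)$, with $U$ uniform on $[0,1)$ and independent of $R$. For $0<\varepsilon\le\varepsilon_0$,*
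$$
h([\bar R+\varepsilon N])-h(\bar R)\le\frac{\varepsilon_0^2}2\Phi(f)+\frac\delta{\varepsilon_0}+\frac{\delta^2}{2\varepsilon_0^2}.
$$

*Proof:* Adding independent noise cannot decrease entropy, so we may take $\varepsilon=\varepsilon_0$. The density of $\bar R$ is the average of $f$ over each grid cell, and hence $h(\bar R)\ge h(R)$.

Let $u$ be the density of $[R+\varepsilon_0N]$. By de Bruijn's identity, entropy grows with the noise variance at half the Fisher information. Fisher information does not increase under convolution. Thus
$$
h([R+\varepsilon_0N])\le h(R)+\varepsilon_0^2\Phi(f)/2.
$$

Extended periodically, $u$ is a positive mixture of Gaussian densities of variance $\varepsilon_0^2$. Hence $\ln u(y)+y^2/(2\varepsilon_0^2)$ is convex, and for $|\Delta|\le\delta$,
$$
-\ln u(y+\Delta)\le-\ln u(y)+\delta\frac{|u'(y)|}{u(y)}+\frac{\delta^2}{2\varepsilon_0^2}.
$$
Take expectations with $y=R+\varepsilon_0N$ and $\Delta=\bar R-R$. The left side is then at least $h([\bar R+\varepsilon_0N])$. Also, $\int_0^1|u'|$ is at most the $L^1$ norm of the derivative of the Gaussian density, which is below $1/\varepsilon_0$. Combining these bounds proves the lemma. ∎

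## Appendix C: Proof of Proposition 2

Let $D_\ell$ be the $\ell$th binary digit of $V$. From (6), a receiver can form
$$
[2^{\ell-1}(V+\sigma N)]=[(D_\ell+U)/2+2^{\ell-1}\sigma N],
$$
where $U$ is uniform and independent of $D_\ell$. This observation is uniform on the circle. By Lemma 1, its mutual information with $D_\ell$ is at least $\ln2-2^{\ell+1}\sigma$. We use this bound when $s>\gamma4^\ell$, and the bound zero otherwise.

For every $s$, summing a geometric series gives
$$
\sum_{\ell\ge1}2^{\ell+1}\sigma\,\mathbb 1\{s>\gamma4^\ell\}\le\frac4{\sqrt{12\gamma}}.
$$
Use independent random codes on finitely many digits, with the assignment of Section III-A, and let the number of digits grow. Counting both real dimensions,
$$
C(\mathbf w)\ge\ln4\sum_{\ell\ge1}G(\gamma4^\ell)-\frac4{\sqrt{3\gamma}}\sum_kw_k.
$$
Since $G$ is nonincreasing,
$$
\bar C(\mathbf w)\le\big(\max_kw_k\big)\ln(1+4\gamma)+\ln4\sum_{\ell\ge1}G(\gamma4^\ell).
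$$
Subtracting proves (7). ∎

## Appendix D: Proof of Proposition 3

### A. Input Distribution

Set
$$
m=1+\lceil\ln K\rceil,\qquad T=12m^2,\qquad b=T^2,\qquad a=1+\Big\lceil\frac{\ln K}{2\ln b}\Big\rceil .
$$
Since $a\le m$, these parameters satisfy
$$
T\ge48,\qquad 12a^2\le T,\qquad Kb^2\le b^{2a}\le Kb^4. \tag{16}
$$

Fix a number of frames $Q$ and an offset $o\in\{1,\dots,T\}$, to be chosen later. Put $L_0=0$ and $L_q=o+(q-1)T$ for $1\le q\le Q$. Frame $q$ consists of the base-$b$ digits $L_{q-1}+1,\dots,L_q$, and has length $T_q=L_q-L_{q-1}\le T$.

Each frame independently produces an integer $D_q$ that is uniform on $\{0,\dots,b^{T_q}-1\}$. With $V_Q$ an independent uniform variable on $[0,1)$, define
$$
V_{q-1}=b^{-T_q}(D_q+V_q),\qquad V=V_0.
$$
Then every $V_q$ is uniform and equals $[b^{L_q}V]$.

To generate $D_q$, let $J=(T_q-3a)^+$. For $j=1,\dots,J$, draw a label $\xi_j\in\{1,\dots,b-2,*\}$ with probabilities proportional to the integrals of the terms of (10). The flag $*$ corresponds to $\rho_j$. After a flag, all later labels are set to $*$. A symbol is *alive after stage $j$* if none of $\xi_1,\dots,\xi_j$ is a flag.

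Let $i$ be the number of labels that are not flags. Draw $R_i$ with density proportional to $\rho_{i+1}$ if $i<J$, and to $\varphi_{J+1}$ if $i=J$. Define
$$
R_{j-1}=(\xi_j+R_j)/b\quad(j=i,\dots,1),\qquad D_q=\lfloor b^{T_q}R_0\rfloor,\qquad \xi_{J+1}=\lfloor b^{T_q-i}R_i\rfloor.
$$
The labels $\xi_1,\dots,\xi_{J+1}$ determine $D_q$. The distribution of each label depends on the earlier labels only through their flags.

By (10) and backward induction, for a symbol alive after stage $j$, the variable $R_j$ has density proportional to $\varphi_{j+1}$, whatever the values of $\xi_1,\dots,\xi_j$. In particular $R_0$, and hence $D_q$, is uniform. For such a symbol, the transmitted residual is
$$
\bar R_j:=[b^jV_{q-1}]=b^{j-T_q}\big(\lfloor b^{T_q-j}R_j\rfloor+V_q\big). \tag{17}
$$

Since $\int\varphi=1-1/b$, an alive symbol is flagged with probability at most $3/b$ at stage one, and with probability $2/b$ at later stages. The probability $P_j$ of being alive after stage $j$ therefore satisfies
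$$
P_j\ge1-3T/b. \tag{18}
$$

### B. Information Carried by Each Stage

Let $W_j=\mathbb 1\{\xi_j=*\}$ for $j\le J$, and let $W_{J+1}$ be constant. A receiver that knows $W^{j-1}$ can compute the following statistic from (6). At a stage $j\le J$, for symbols alive after stage $j-1$, it forms
$$
O_j=[\bar R_{j-1}+b^{L_{q-1}+j-1}\sigma N],
$$
and it ignores the other symbols. At stage $J+1$ it knows $i$, and forms $O_{J+1}=[\bar R_i+b^{L_{q-1}+i}\sigma N]$.

At SNR $s$, define
$$
\alpha_j(s)=I(W_j;O_j|W^{j-1}),\qquad\beta_j(s)=I(\xi_j;O_j|W^j).
$$
Write $\alpha_j$ and $\beta_j$ for their values at $\sigma=0$.

Given $\xi^{j-1}$, the residual used at stage $j$ is an invertible affine function of $V_{q-1}$. Its joint distribution with $\xi_j$ depends on $\xi^{j-1}$ only through $W^{j-1}$. Hence $\alpha_j+\beta_j=I(\xi_j;V_{q-1}|\xi^{j-1})$, and the chain rule gives
$$
\sum_{j=1}^{J+1}(\alpha_j+\beta_j)=h(V_{q-1})-h(V_{q-1}|\xi^{J+1})=T_q\ln b. \tag{19}
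$$
For $j\le J$, an unflagged label is uniform and equals $\lfloor b\bar R_{j-1}\rfloor$. Thus
$$
\beta_j=P_j\ln(b-2),\qquad j\le J. \tag{20}
$$

Define the loss $\lambda_{q,j}(s)=\alpha_j+\beta_j-\alpha_j(s)-\beta_j(s)$. Data processing gives $\alpha_j(s)\le\alpha_j$ and $\beta_j(s)\le\beta_j$. Hence the loss is nonnegative, and
$$
\alpha_j(s)\ge\alpha_j-\lambda_{q,j}(s),\qquad\beta_j(s)\ge\beta_j-\lambda_{q,j}(s). \tag{21}
$$

### C. Total Loss Due to Noise

Given $W^{j-1}$, noise cannot decrease the entropy of the residual. Therefore $\lambda_{q,j}(s)$ is at most the increase that noise causes in its entropy given $(W^{j-1},\xi_j)$. By (17) and Lemma 1, at every stage,
$$
\lambda_{q,j}(s)\le2b^{L_q}\sigma. \tag{22}
$$

Define the thresholds
$$
\tau_{q,j}=b^{2(L_{q-1}+j+a)}\quad(j\le J),\qquad\tau_{q,J+1}=b^{2(L_q+2a)},
$$
which increase with $j$.

For $j\le J$ we also use Lemma 2. Every term of (10) has a Lipschitz square root on the circle, made of constant pieces and sine or cosine ramps. Direct integration gives
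$$
\Phi\big(\varphi(b\,\cdot-n)\big)=\pi^2b^2,\qquad\Phi(\rho_j)\le\pi^2b+(b-2)\pi^2b^2.
$$
By homogeneity, for a symbol alive after stage $j-1$, the Fisher information of $R_{j-1}$ given $\xi_j$ is on average at most
$$
\frac{2(b-2)\pi^2b^2+\pi^2b}{1-1/b}\le2\pi^2b^3.
$$
If $s>\tau_{q,j}$, the noise in $O_j$ has standard deviation below $\varepsilon_0=b^{-a-1}$. The grid width of $\bar R_{j-1}$ is $\delta=b^{j-1-T_q}\le b^{-3a-1}$. Applying Lemma 2 for each value of $\xi_j$,
$$
\lambda_{q,j}(s)\le\pi^2b^{1-2a}+2b^{-2a}\le11b^{1-2a}\qquad(j\le J,\ s>\tau_{q,j}). \tag{23}
$$

Now fix $s=b^{2y}$, so that $\sigma\le b^{-y}$, and consider the stages with $s>\tau_{q,j}$.

- A frame has at most $T$ stages. By (22), the frames with $L_q<y-2a$ contribute at most $4Tb^{-2a}$ in total.
- In every other frame, the last stage does not satisfy $s>\tau_{q,J+1}$. A stage $j\le J$ that satisfies $s>\tau_{q,j}$ has $y-2a-T<L_{q-1}+j<y-a$. There are at most $T+a\le2T$ such stages, and (23) applies to each.

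Consequently, for every $s$, and regardless of the number of frames,
$$
\sum_{q,j}\lambda_{q,j}(s)\,\mathbb 1\{s>\tau_{q,j}\}\le23\,Tb^{1-2a}. \tag{24}
$$

### D. Coding and Rate Assignment

The *owner* $k_{q,j}$ of a stage is a user maximizing $w_k\bar F_k(\tau_{q,j})$. We use random superposition codebooks [10, Ch. 5], independently across frames.

For each choice of the earlier flag codewords, the flag codebook of stage $j$ is drawn symbol by symbol from the distribution of $W_j$ given $W^{j-1}$. For each choice of the flag codewords up to stage $j$, the private codebook is drawn from the distribution of $\xi_j$ given $W^j$. No codebook depends on a private codeword. Averaged over the codebooks, the transmitted symbols are i.i.d. with the distribution of part A.

The owner of stage $j$ decodes the flags up to stage $j$ in order, and then its private codeword. At each step, an incorrect codeword is independent of the observation given the flags already decoded. By the packing lemma [10, Ch. 3], all rates below the following values are achievable:

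- The private message of stage $j$ has rate $\mathbb E\beta_j(S_{k_{q,j}})$, and belongs to the owner.
- The flag message of stage $j\le J$ has rate $\min_{j\le j'\le J+1}\mathbb E\alpha_j(S_{k_{q,j'}})$, and belongs to a user attaining the minimum.

The sequence of variables $V_Q$ can be fixed as part of the code. The average power can be made arbitrarily close to one, and any excess is removed by adding a vanishing fraction of silent symbols.

Let $g(\ell)=G(b^{2(\ell+a)})$ for all integers $\ell$. Apply (21) on the event $S_k>\tau_{q,j}$, and the bound zero elsewhere. Apart from the losses, the weighted sum-rate then receives $\beta_j\,g(L_{q-1}+j)$ from each private message with $j\le J$. It receives $\beta_{J+1}\,g(L_q+a)$ from the last one.

If flag message $j$ belongs to $k=k_{q,j'}$, then $\alpha_j$ is multiplied by
$$
w_k\bar F_k(\tau_{q,j})\ge w_k\bar F_k(\tau_{q,j'})=G(\tau_{q,j'})\ge g(L_q+a).
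$$
By (19), frame $q$ therefore contributes, apart from the losses, at least
$$
\Theta_q=T_q\ln b\cdot g(L_q+a)+\sum_{j=1}^J\beta_j\big(g(L_{q-1}+j)-g(L_q+a)\big). \tag{25}
$$
Each user is charged the loss of a given stage at most twice. By (24) and (16), all losses together are at most $46KTb^{1-2a}\le46/T\le1$. Hence
$$
\tfrac12C(\mathbf w)\ge\sum_{q=1}^Q\Theta_q-1. \tag{26}
$$

### E. Comparison with the Outer Bound

By (18), (20) and $b=T^2$, for $j\le J$,
$$
0\le\ln b-\beta_j\le\frac{3T}b\ln b+\frac4b\le\frac{4\ln b}T.
$$
Using (25), the monotonicity of $g$, and $T_q-J\le3a$, we obtain
$$
\sum_{\ell=L_{q-1}+1}^{L_q}g(\ell)-\frac{\Theta_q}{\ln b}
\le4\big(g(L_{q-1})-g(L_q+a)\big)+3a\big(g(L_q-3a)-g(L_q+a)\big). \tag{27}
$$

The total decrease of $g$ is at most one. Since $a\le T$, the intervals $(L_{q-1},L_q+a]$ cover each point at most twice. The first terms on the right of (27) therefore sum to at most $8$.

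For the second terms, as $o$ and $q$ vary, the numbers $L_q$ are distinct integers. Moreover,
$$
\sum_{L\in\mathbb Z}\big(g(L-3a)-g(L+a)\big)\le4a.
$$
Some offset $o$ thus makes the sum of the second terms at most $12a^2/T\le1$.

Use this offset in (26), and then let $Q\to\infty$. This gives
$$
C(\mathbf w)\ge2\ln b\sum_{\ell\ge1}g(\ell)-18\ln b-2.
$$
On the other hand, splitting the integral in (3) at the points $b^{2(\ell+a)}$, $\ell\ge1$, gives
$$
\bar C(\mathbf w)\le\ln(1+b^{2a+2})+2\ln b\sum_{\ell\ge1}g(\ell).
$$
By (16), the difference is at most $\ln K+24\ln b+3$. Since $b=144m^4$ and $m\le2+\ln K$, this proves (11). ∎
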